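# Unitary impurities in the Kondo problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find all the impurities which can be coupled to the isotropic Kondo problem while keeping it both integrable and unitary, for any simple symmetry group. Every irreducible one is a unique product of two kinds of blocks. The first is a generalized spin, or Kirillov–Reshetikhin multiplet. The second is a pair of identical generalized spins with complex-conjugate rapidities lying in a definite strip. For $k$ species of spin-1/2 electrons we give the boundary particle, the exact $S$-matrix and the free energy of every impurity on the list. An overscreened pair is a double kink, and its scattering is unitary in an inner product which we construct. It follows that the recently solved $PT$-symmetric multichannel Kondo model is a Hermitian singlet–triplet model throughout its Kondo phase, and we prove the monotonicity of the entropy conjectured there.

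&nbsp;

The algebra behind an exact solution usually has many more representations than there are physical models, because it is blind to the signs of norms. Requiring that probabilities be positive can reduce an unmanageable list to a short one. The best-known example is conformal field theory with $c<1$, where this requirement leaves only a discrete series [1].

Our aim in this paper is to find the corresponding list for integrable impurities. Fendley [2] described a spin coupled to $k$ species of electrons as an immobile particle scattering massless kinks, and found its spectrum and $S$-matrix. He pointed out that the same bulk can be coupled integrably to an impurity in a variety of ways. We determine which of these couplings are unitary.

The answer is short, and has the same form for every simple group $G$. Apart from generalized spins, the only new ingredient is a pair of them with complex-conjugate Kondo temperatures. This is a theorem about the Yangian of $G$, and we prove it below. We then extend the kink solution from a single spin to every unitary integrable impurity with $G=SU(2)$. That second part relies, as usual, on the $S$-matrix bootstrap and the string hypothesis.

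The Kondo problem for a single spin was solved by the Bethe ansatz [3,4], and its fixed points were explained by conformal field theory [5]. Solutions have since been found for rectangular Young diagrams of $SU(N)$ [6], for orthogonal and symplectic impurities [7], and for several spins met in succession by chiral electrons [8]. Sufficient conditions for a positive inner product are known for $SU(2)$ and $SU(N)$ [9]. In particular, Mukhin, Tarasov and Varchenko [10] showed that vector representations of $SU(N)$ may be given conjugate rapidities within a strip, which is the simplest of our pairs. Kattel, Zhakenov and Andrei [11,12] solved two spin-1/2 impurities with conjugate couplings as a non-Hermitian model, and conjectured that a $g$-theorem holds in one of its phases. What we add is the existence of all the blocks for all $G$, and the proof that there is nothing else. The plan of the proof is borrowed from Tadić's classification of the unitary representations of $GL(n)$ over a $p$-adic field [13].

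We first say precisely what an integrable impurity is. After reduction to $s$-waves, the electrons are left movers on a line. When one passes the origin, the wavefunction is multiplied by a matrix acting on its internal state and on the finite-dimensional space $M$ of impurity states. We call the impurity integrable if this matrix belongs to a rational family $R(u)$, with $R(\infty)=1$, which satisfies the Yang–Baxter equation with the rational $G$-invariant $R$-matrix of the electrons. The real parameter $u$ is essentially the inverse exchange coupling. We call the impurity unitary if some positive inner product on $M$ makes $R(u)$ unitary for all real $u$, up to a scalar factor. Anisotropic couplings and impurities which exchange charge are outside this class.

Such families correspond, up to scalar factors, to representations $M$ of the Yangian [14,15]. This algebra is generated by the charges $Q^A$ of $G$ and a second adjoint multiplet $J^A$. On a tensor product the $Q^A$ add, while

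$$\Delta J^A=J^A\otimes1+1\otimes J^A+\frac i2\,[\,Q^A\otimes1,\;Q^B\otimes Q^B\,]. \tag{1}$$

The basis is orthonormal, and long roots have length squared 2. The defining relations and (1) are compatible with the adjoint operation $*$ which fixes $Q^A$ and $J^A$. They are also invariant under the rapidity shift $J^A\to J^A+uQ^A$.

Let $\Delta_u$ denote $\Delta$ with the first factor shifted by $u$. There is a unique formal series ${\cal R}(u)=1+O(1/u)$ obeying [14,16]

$${\cal R}\,\Delta_u=\Delta_u^{\rm op}\,{\cal R},\qquad(\Delta\otimes1){\cal R}={\cal R}_{13}{\cal R}_{23},\qquad(1\otimes\Delta){\cal R}={\cal R}_{13}{\cal R}_{12}. \tag{2}$$

On a product of two irreducible representations it is a scalar series times a rational matrix $R(u)$, which we normalize to fix the product of the highest states. Its expansion is

$$\ln{\cal R}(u)=\frac iu\,Q^A\otimes Q^A+\frac i{u^2}\left(Q^A\otimes J^A-J^A\otimes Q^A\right)+\dots \tag{3}$$

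We take $Q^A$ and $J^A$ to be Hermitian on the electrons. If the impurity is unitary, the two terms of (3) show in turn that $Q^A$ and $J^A$ are Hermitian on $M$. Conversely, $({\cal R}^*)^{-1}$ also satisfies (2), and so equals ${\cal R}$. Thus if the generators are Hermitian on two irreducible representations, $R(u)$ is unitary for real $u$, and in particular has no real pole. *A unitary impurity is therefore a representation in which $Q^A$ and $J^A$ are Hermitian.* By (1), products of unitary representations are unitary. Every unitary representation is a direct sum of irreducible ones, so we need only find these.

An irreducible representation $M(Z)$ is labeled by a finite collection $Z$ of complex rapidities, repetitions allowed [14]. These are the zeros of the Drinfeld polynomials, and each has a type $a$, which is a node of the Dynkin diagram. A single rapidity $z$ gives the fundamental representation $W^a_1(z)$. We choose the origin so that $J(h)=zQ(h)$ on its highest state, for $h$ in the Cartan subalgebra. In general, $M(Z)$ is the composition factor containing the highest state in the product of the corresponding fundamentals.

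Let $d_a=\alpha_a^2/2$, where $\alpha_a$ is the simple root. The Kirillov–Reshetikhin representation $W^a_m(z)$, which we call a "string" with center $z$, has the type-$a$ rapidities

$$z+\frac{id_a}2\,(m+1-2j),\qquad j=1,\dots,m. \tag{4}$$

For $SU(2)$ it is a spin $m/2$, with Kondo temperature proportional to $e^{-\pi z}$. A string of length zero is the trivial representation. We define a "block" to be either a string $W^a_m(x)$ with $x$ real, or a pair

$$C^a_m(x,\nu)=W^a_m(x+i\nu d_a)\otimes W^a_m(x-i\nu d_a),\qquad x\ \hbox{real},\quad0<\nu<\tfrac12 . \tag{5}$$

Our main result is the following.

***For any simple $G$, an irreducible impurity is unitary if and only if it is a tensor product of blocks. Every such product is irreducible, and determines its blocks uniquely up to order.***

The proof uses two known facts. The first concerns the $q$-character $\chi(M)$ [17,18]. This is a Laurent polynomial with non-negative coefficients in variables $y_{a,z}$. It is additive over composition factors and multiplicative over tensor products. For $M(Z)$ it is the leading monomial $\prod_Zy_{a,z}$ times a polynomial $\tilde\chi$, with constant term 1, in algebraically independent monomials

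$$w_{b,z}=y_{b,z+id_b/2}^{-1}\;y_{b,z-id_b/2}^{-1}\times\Big(\hbox{a product of }y_{c,z'}\hbox{ with }|{\rm Im}(z'-z)|<d_b/2\Big). \tag{6}$$

For a string of type $a$, let $t$ be its top rapidity ($j=1$ in (4)), and put $w_j=w_{a,\,t+id_a(3/2-j)}$. Then [19]

$$\tilde\chi=1+w_1+w_1w_2+\dots+w_1\cdots w_m+\big(\hbox{terms containing }w_1\hbox{ and some }w_{b,z},\ b\ne a\big). \tag{7}$$

The second fact is the $T$-system [19]. The product $W^a_m(id_a/2)\otimes W^a_m(-id_a/2)$ has two composition factors. The first, and for $m=1$ the second, are the irreducible products

$$W^a_{m+1}(0)\otimes W^a_{m-1}(0),\qquad\qquad\bigotimes_{b\ne a}W^b_{n_b}(0),\quad n_b=-\frac{2(\alpha_a,\alpha_b)}{\alpha_b^2}. \tag{8}$$

Both (7) and (8) were proved for quantum affine algebras. They hold for Yangians because the functor relating the two preserves irreducibles and $q$-characters [20].

We begin by asking when there is an invariant Hermitian form of any signature. Replacing the matrices of $Q^A$ and $J^A$ by their adjoints gives a new representation $M^\dagger$. This operation commutes with taking composition factors and, by (1), with tensor products. It takes $W^a_1(z)$ to $W^a_1(\bar z)$, and hence $M(Z)$ to $M(\bar Z)$. Thus $M(Z)$ has a non-zero invariant form exactly when $Z=\bar Z$. By Schur's lemma the form is non-degenerate, and it is unique once the highest state is given norm 1.

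This has a useful consequence. Suppose a tensor product is irreducible and unitary, and each factor has an invariant form. By uniqueness the product of these forms is the positive one. Putting all but one of the factors in their highest states, we see that *each factor is unitary*.

Next, *any product of type-$a$ strings of equal length, whose centers satisfy $|{\rm Im}\,z|<d_a/2$, is irreducible.* We use an argument of Frenkel and Mukhin [18]. By (7), a non-leading monomial in $\chi$ contains $w_{a,t+id_a/2}$, where $t$ is the top of one of the strings. Among all its factors $w_{b,z}$, choose one for which $H={\rm Im}\,z+d_b/2$ is largest, so that $H\ge{\rm Im}\,t+d_a$. This factor supplies an inverse power of a $y$ whose rapidity has imaginary part $H$. The positive powers supplied by (6) all lie strictly below $H$. So do those in the leading monomial, since the imaginary parts of the tops differ by less than $d_a$. Every non-leading monomial therefore has a negative exponent. A second composition factor would contribute its own leading monomial, which has none, so there is no second factor.

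It follows that *if $W^a_m(0)$ is unitary, so are the pairs* (5). A real shift preserves unitarity, so we may take $x=0$. For $0\le\nu<1/2$ the product is irreducible and has $Z=\bar Z$, so it has a unique normalized invariant form. The form solves linear equations which depend continuously on $\nu$ and have a one-dimensional space of solutions, so it is continuous too. It is positive at $\nu=0$ and never degenerates. Hence it stays positive.

At $\nu=1/2$ the product becomes reducible, and *both composition factors are then unitary*. This is a finite-dimensional version of a result of Miličić [21]. For any element $O$ of the Yangian, ${\rm tr}(O^*O)\ge0$ when $\nu<1/2$, and so also at $\nu=1/2$. The trace there is the same as on the direct sum of the composition factors. On this sum the Yangian acts as a direct sum ${\cal A}$ of full matrix algebras, on which ${\rm tr}(OO')$ is non-degenerate. By the Schwarz inequality, the null vectors of $\langle O|O'\rangle={\rm tr}(O^*O')$ are therefore exactly the elements acting as zero. This makes ${\cal A}$ a Hilbert space on which left multiplication is a unitary representation, and ${\cal A}$ contains each composition factor.

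Now we apply this to (8), where every string has a real center and thus an invariant form. If $W^a_m(0)$ is unitary, then so is $W^a_{m+1}(0)$. If $W^a_1(0)$ is unitary, then so is $W^b_1(0)$ for each neighbor $b$ with $\alpha_b^2\ge\alpha_a^2$, because then $n_b=1$. All the blocks are therefore unitary as soon as one fundamental belonging to a shortest simple root is. Except for $E_8$, there is such a fundamental which is a single multiplet of $G$ with $J^A=0$, and so is obviously unitary [14,22]. We can take the vector of $SU(N)$, $Sp(2N)$ or $SO(2N)$, the spinor of $SO(2N+1)$, and the **7**, **26**, **27** and **56** of $G_2$, $F_4$, $E_6$ and $E_7$.

For $E_8$ the smallest fundamental is ${\bf248}\oplus{\bf1}$ [22], and we must compute a sign. Label its states by $|X\rangle$, with $X$ in the Lie algebra, and $|0\rangle$. The only invariant way for $J$ to map the **248** to itself is proportional to $Q$, and this term vanishes at $z=0$. After rescaling $|0\rangle$,

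$$J(X)|Y\rangle=(X,Y)\,|0\rangle,\qquad J(X)|0\rangle=c\,|X\rangle . \tag{9}$$

The invariant form has $\langle0|0\rangle=c$. In Drinfeld's second realization [14], the elements $J(h)-iK(h)$ commute with one another, where

$$K(h)=\frac14\sum_{\beta>0}(\beta,h)\,(E_\beta E_{-\beta}+E_{-\beta}E_\beta),\qquad[E_\beta,E_{-\beta}]=\beta . \tag{10}$$

The part of this statement which is odd under $*$ reads $[J(h),J(h')]=[K(h),K(h')]$. On Cartan states, $K(h)|h'\rangle=\frac12\sum_{\beta>0}(\beta,h)(\beta,h')|\beta\rangle$. We evaluate $\sum_{i,j}\langle h_i|[J(h_i),J(h_j)]|h_j\rangle$ in both ways, for an orthonormal basis $h_1,\dots,h_8$, and get

$$(8^2-8)\,c=\sum_{\beta,\gamma>0}\Big[(\beta,\gamma)-\tfrac14(\beta,\gamma)^3\Big]=3\rho^2-\tfrac32\cdot120=1680 . \tag{11}$$

Here we used that $(\beta,\gamma)=0,\pm1$ for $\beta\ne\gamma$, that there are 120 positive roots, and that their half-sum has $\rho^2=620$. Thus $c=30$ is positive, and *all blocks are unitary for all $G$*.

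To show that the list is complete we need one more property: *if $M$ is irreducible and unitary and $B$ is a block, then $M\otimes B$ is irreducible.* The argument is adapted from [23]. The product is unitary, so it suffices to show that any operator $F$ on it which commutes with the Yangian is a scalar. By (2), $F_{12}$ commutes with $R_{13}(u)R_{23}(u)$ on $M\otimes B\otimes B$. Both matrices are unitary at $u=0$. We showed above that $B\otimes B$ is irreducible, so $R_{23}(0)$ is just the permutation. Therefore

$$F_{12}=R_{13}(0)\,F_{13}\,R_{13}(0)^{-1}. \tag{12}$$

The right side acts trivially on the second space, so $F=F'\otimes1$. Since $F$ commutes with $\Delta Q^A$, the operator $F'$ commutes with $Q^A$, and then by (1) with $J^A$. Thus $F'$ is a scalar. In particular any product of blocks is irreducible. It is then fixed by its rapidities, and does not depend on the order of the blocks.

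Now let $M(Z)$ be any unitary irreducible impurity. Since $Z=\bar Z$, it consists of real rapidities and conjugate couples. A real rapidity is itself a block. A couple can be written as $x\pm id_a(n/2+\nu)$, with $n\ge0$ an integer and $0\le\nu<1/2$. By (4) it is the difference of the rapidities of two blocks:

$$W^a_{n+1}(x)-W^a_{n-1}(x)\quad(\nu=0),\qquad\qquad C^a_{n+1}(x,\nu)-C^a_n(x,\tfrac12-\nu)\quad(\nu>0). \tag{13}$$

Hence there are products of blocks $U$ and $V$ such that $M\otimes U$ and $V$ have the same rapidities. Both are irreducible, so they are isomorphic, and

$$\tilde\chi(M)\,\tilde\chi(U)=\tilde\chi(V). \tag{14}$$

Fix $a$, and set $w_{b,z}=0$ in (14) for all $b\ne a$. By (7), strings of other types contribute 1. Each string of type $a$ contributes $1+w_1(1+w_2+\dots+w_2\cdots w_m)$. This polynomial is linear in $w_1$ with constant term 1, so it cannot be factored. It also determines the top and the length of the string. By unique factorization, every string occurs in $V$ at least as often as in $U$. Distinct blocks have no string in common, so the same is true of blocks. Deleting the blocks of $U$ from $V$ leaves an irreducible product of blocks with rapidities $Z$, and this is $M$. The same factorization shows that its blocks are unique, which completes the proof.

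The restriction is severe. For $SU(2)$, the rapidities $0,\pm iy$ with $y>0$ give a unitary impurity only when $y\le1/2$, or at the isolated point $y=1$, which is spin 3/2. An impurity consisting of one multiplet of $G$ must be a single string, so its highest weight is a multiple of a fundamental weight. For $SU(N)$, every Young diagram gives a solution of the Yang–Baxter equation, but the rectangles of [6] are the only unitary ones.

It is worth seeing what model the simplest pair describes. For two spins 1/2, (1) gives ${\bf J}=x({\bf S}_1+{\bf S}_2)+i\nu({\bf S}_1-{\bf S}_2)+{\bf S}_1\times{\bf S}_2$. The matrix elements between singlet and triplet, in the two directions, are those of $\frac i2(2\nu\pm1)({\bf S}_1-{\bf S}_2)$. Rescaling the singlet turns both coefficients into $\mu/2$, where $\mu^2=1-4\nu^2$. An electron scatters from one spin with the matrix $(u+iP)/(u+i)$, where $P$ is the permutation. Multiplying two of these and making the same rescaling gives

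$$R(u)=\frac{u^2+iu-\frac{\mu^2}4-{\bf S}_1\!\cdot{\bf S}_2+(iu-\frac12)\,\boldsymbol\sigma\cdot({\bf S}_1+{\bf S}_2)+\frac{i\mu}2\,\boldsymbol\sigma\cdot({\bf S}_1-{\bf S}_2)}{(u+i)^2+\nu^2}, \tag{15}$$

with $u$ measured from $x$. This is 1 for total spin 3/2. For total spin 1/2 the numerator is $u^2+\nu^2+\frac12+i(\frac{\sqrt3}2\mu\,\tau_x-u\,\tau_z)$, where the Pauli matrices $\tau$ act on the triplet–singlet label. One checks directly that (15) is unitary for every real $\mu$.

The pair is thus an ordinary Hermitian impurity with a singlet and a triplet level, and $\mu$ measures how strongly the electrons mix them. Two spins with real couplings give only $\mu\ge1$, and the pairs fill in $0<\mu<1$. Before the rescaling, this is the chiral $PT$-symmetric model of [11] with its two spins adjacent and its parameter $\alpha$ equal to $\pi\nu$. The "Kondo phase" $0<\alpha<\pi/2$ found there is exactly the range of non-zero $\alpha$ in which a change of basis on the impurity alone makes the model Hermitian.

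We can now find the boundary particles for $G=SU(2)$ and $k$ species. We recall the result for one spin [2]. The bulk quasiparticles are massless doublets which are also kinks between adjacent vacua $1,\dots,k+1$. For a spin $m/2$, let $p=|k-m|$. When $m>k$ the boundary particle has spin $p/2$, and when $m=k$ it has no structure. When $m<k$ it is a kink with incidence matrix $I_p$. Here $I_0=1$, $I_1$ connects adjacent vacua, and $I_1I_p=I_{p-1}+I_{p+1}$.

A left mover meets the strings of an impurity one after another, so the general boundary particle has one such constituent for each string. An underscreened pair has spins $\ell=0,1,\dots,p$. An overscreened pair is a double kink with incidence matrix $I_p^2=\sum_\ell I_{2\ell}$, where now $\ell=0,1,\dots,\min(p,k-p)$. A product of blocks can carry both spin and kink labels.

The number of boundary states follows at once. All the $I_p$ share one positive eigenvector, so their largest eigenvalues multiply. The ground-state degeneracy of any irreducible unitary impurity is therefore the product over its strings of

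$$g_m=\frac{\sin\frac{\pi(m+1)}{k+2}}{\sin\frac\pi{k+2}}\quad(m\le k),\qquad\qquad g_m=m-k+1\quad(m\ge k). \tag{16}$$

Since the list is complete, no other values occur. The pairs give new flows, but no new fixed points.

The $S$-matrix of an impurity is the product of those of its blocks, so only the pair is needed. Let $S_m(\theta)$ be the boundary $S$-matrix of [2] for spin $m/2$, where a quasiparticle has energy $T_Ke^{-\theta}$. We absorb its vacuum-dependent phases into the kink states. The constituents of a pair have Kondo temperatures $T_Ke^{\pm i\pi\nu}$, so

$$S_\nu(\theta)=S^{(2)}_m(\theta-i\pi\nu)\,S^{(1)}_m(\theta+i\pi\nu). \tag{17}$$

Factorizability and crossing are analytic identities which hold for two spins with any real Kondo temperatures, so (17) satisfies them. Unitarity does not carry over in this way. Continuation gives only $S_\nu(\theta)^\dagger=S_{-\nu}(\theta)^{-1}$ for real $\theta$.

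The remedy is to use as inner product the matrix which scatters the two constituents off each other, at rapidity difference $2\pi i\nu$. Up to normalization this fused matrix is [24]

$$\eta=\sum_\ell P_\ell\prod_{j=1}^\ell\frac{[\,j+2\nu\,]}{[\,j-2\nu\,]}, \tag{18}$$

where $P_\ell$ is the orthogonal projector on the channel $\ell$. For spins $[s]=s$, and for kinks $[s]=\sin\frac{\pi s}{k+2}$. The Yang–Baxter equation for the quasiparticle and the two constituents is $\eta S_\nu=S_{-\nu}\eta$, and so

$$S_\nu(\theta)^\dagger\,\eta\,S_\nu(\theta)=\eta . \tag{19}$$

For $\nu<1/2$ every argument in (18) is positive, and for kinks it is also less than $k+2$. Thus $\eta$ is positive and the scattering is unitary. The $j=1$ factor changes sign at $\nu=1/2$, so the kinks reproduce the bound found for the bare electrons. In the exactly screened case there are no labels, and $S_k(\theta)=-i\tanh(\theta/2-i\pi/4)$ gives

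$$S_\nu(\theta)=-\,\frac{\sinh\theta-i\cos\pi\nu}{\sinh\theta+i\cos\pi\nu}. \tag{20}$$

This is a resonance at energy $T_K$ which becomes arbitrarily narrow as $\nu\to1/2$.

Finally we come to the free energy. The treatment of the $k$ species in [4] involves only the electrons, so the Bethe equations for a general impurity are

$$e_k(\lambda_r)^{N_e}\prod_{\rm strings}e_m(\lambda_r-z)=\prod_{s\ne r}e_2(\lambda_r-\lambda_s),\qquad e_n(\lambda)=\frac{\lambda+in/2}{\lambda-in/2}, \tag{21}$$

with $N_e$ electrons of each species. For a bound state of $n$ magnons, each impurity factor becomes $\prod_{j=1}^{\min(n,m)}e_{n+m+1-2j}(\lambda-z)$. This has no zero or pole for real $\lambda$ and $|{\rm Im}\,z|<1/2$, which covers every impurity on our list. The impurity free energy is linear in the logarithms of these factors. It is therefore the sum over strings of the single-spin result, continued in $z$ without crossing a singularity. This is the same continuation as in (17), with $\theta=\pi\lambda$.

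The single-spin result [2,4] is written in terms of functions $L_j=\ln(1+e^{-\epsilon_j})$, which obey

$$\epsilon_j(\theta)=\delta_{jk}\,e^{-\theta}-\int\frac{d\theta'}{2\pi}\,\frac{L_{j-1}(\theta')+L_{j+1}(\theta')}{\cosh(\theta-\theta')}. \tag{22}$$

Here $L_0=0$, and in zero field $\sup_\theta L_j/j\to0$ as $j\to\infty$. Each block contributes

$$f=-T\int d\theta\;\kappa\big(\theta-\ln(T/T_K)\big)\,L_m(\theta), \tag{23}$$

where

$$\kappa_{\rm string}=\frac1{2\pi\cosh\theta},\qquad\qquad\kappa_{\rm pair}=\frac1\pi\,\frac{\cos\pi\nu\,\cosh\theta}{\sinh^2\theta+\cos^2\pi\nu}. \tag{24}$$

The $m=1$ pair agrees with the Bethe ansatz solution of [11]. The two kernels integrate to 1/2 and 1, while $e^{L_m}$ tends to $(m+1)^2$ as $\theta\to\infty$ and to $g_m^2$ as $\theta\to-\infty$ [4]. The entropy thus runs from $\ln\dim M$ at high temperature to the value found from the kinks in (16).

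Since these models are Hermitian, one expects the $g$-theorem [5,25] to apply. For one channel, it is noted in [12] that monotonicity follows from arguments in [3]. We can prove it from (22)–(24) for every $k$ and every unitary impurity.

First, the solution of (22) is unique. Let $D_j$ be the supremum of the difference between the $L_j$ of two solutions. Because $|dL/d\epsilon|\le1$ and the kernel has integral 1/2, we have $D_j\le(D_{j-1}+D_{j+1})/2$. A non-negative convex sequence with $D_0=0$ and $D_j/j\to0$ vanishes. The solution can therefore be found by iterating (22) from $L_j=0$: the iterates increase, and are bounded by the constants $2\ln(j+1)$, which solve (22) without its first term.

Now regard the iterates as functions of $E=e^{-\theta}$. The first term of (22) is linear in $E$. The integral is a positive average over rescalings of $E$, and $L$ is an increasing convex function of $-\epsilon$. Each iterate is thus convex in $E$, and so is the limit. The kernels (24) are positive for $\nu<1/2$, so by (23) $-f/T$ is a convex function of $1/T$. The impurity specific heat is therefore never negative, and the entropy decreases monotonically as the temperature is lowered. The case of a single $m=1$ pair is the irreversibility conjectured in [11].

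For other groups, a string enters the nested Bethe equations only through a factor $e_m((\lambda-z)/d_a)$ in the equations of type $a$ [26]. The argument below (21) then reduces the free energy of any unitary impurity to those of single strings, a pair contributing $2\,{\rm Re}\,f^a_m(x+i\nu d_a)$. We have not constructed the boundary kink $S$-matrices for these groups.

&nbsp;
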